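\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\title{When triangle degeneration is categorical degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G80; Secondary 16G10, 16E35, 18N60}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Rem}[Lemma]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\nil}{\leq_{\Delta+nil}}
\newcommand{\cdeg}{\leq_{cdeg}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
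\DeclareMathOperator{\rad}{rad}

\begin{document}

\begin{abstract}
Saor\'\i n and Zimmermann proved that a categorical degeneration in a triangulated category yields a Riedtmann--Zwara triangle with a nilpotent endomorphism. They proved the converse for the compact objects of a compactly generated algebraic category. We extend the converse to all topological triangulated categories with split idempotents. For a Krull--Schmidt category we show that it holds exactly when some degeneration datum exists, and that every datum then realises all degenerations. Finally we show that the converse is false in general. It fails for the category of free $\Z/4$-modules of Muro, Schwede and Strickland, and we construct a counterexample over every field.
\end{abstract}

\maketitle

\section*{Introduction}

A finite dimensional module $M$ over an algebra degenerates to a module $N$ when the orbit of $N$ in the module variety lies in the closure of the orbit of $M$. By the theorem of Riedtmann and Zwara \cite{Riedtmann,Zwara}, this geometric relation is detected by short exact sequences $0\to Z\to Z\oplus M\to N\to 0$. Yoshino \cite{Yoshino} freed the geometric side from module varieties by using families over a discrete valuation ring. In his theorem the induced endomorphism of $Z$ is nilpotent.

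Both sides have triangulated versions. Following \cite{JSZ,Yoshinostable,SZsym}, one writes $M\nil N$ if there is a distinguished triangle
\[
Z\xrightarrow{\binom vu}Z\oplus M\longrightarrow N\longrightarrow Z[1]
\]
with $v$ nilpotent. Saor\'\i n and Zimmermann \cite{SZ} axiomatised one-parameter families by the notion of a degeneration datum, and obtained a relation $\cdeg$. Their main theorem says that $M\cdeg N$ implies $M\nil N$ in every triangulated category with split idempotents, and that the converse holds among the compact objects of a compactly generated algebraic triangulated category. Full triangulated subcategories of these, over a field, are treated in \cite{Zimmermann}. The theorem was applied in \cite{SZsym} to prove that $\nil$ is left-right symmetric, and Marquardt \cite{Marquardt} has recently described orbit closures of complexes of projectives by triangles. To our knowledge the converse has not been decided outside the algebraic setting.

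The aim of this paper is to decide whether the converse needs a hypothesis at all. Theorem~\ref{main} shows that it holds in every topological triangulated category with split idempotents, for example for finite spectra. It also shows that in a Krull--Schmidt category the relation $\cdeg$ is either equal to $\nil$ or empty. Its main assertion is that the second case occurs, over every nonzero commutative ring.

Triangulated categories without enhancement are known \cite{MSS,Dimitrova,RVdB,DM,HL,Zhang}. Their existence does not answer the question, because the categories in a degeneration datum need no enhancement either. Moreover, the axioms do not determine the morphisms between families. We show that the cones of the powers of the parameter $t$ are nevertheless functorial up to morphisms killed by $t^2$. Toda brackets among these cones then force certain matrices to lift along a square-zero extension. For free $\Z/4$-modules this would lift the Fano plane to $\Z/4$, which is classically known to be impossible. The naturality of Toda brackets goes back to Heller \cite{Heller}. Muro \cite{Muro} derived from it obstructions to enhancements, which do not all vanish for free $\Z/4$-modules, and our argument is inspired by his first obstruction.

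Section~\ref{data} recalls the definitions and attaches power series to morphisms of families. Section~\ref{tools} collects three lemmas on cones and Toda brackets. Section~\ref{mainsection} proves the positive results, then the counterexamples, and ends with Theorem~\ref{main}. Section~\ref{remarks} contains an application to symmetry and some remaining questions.

\section{Degeneration data and power series}\label{data}

\subsection{The axioms}
Throughout, $k$ is a commutative ring and $\T$ is a triangulated $k$-category with split idempotents. In \cite{SZ} the category $\T$ is called $\C_k^\circ$, and the functor $U$ below is called $\uparrow_k^V$.

\begin{Def}[Saor\'\i n--Zimmermann \cite{SZ}]
A \emph{degeneration datum} for $\T$ consists of
\begin{itemize}
\item triangulated categories $\C_k$ and $\C_V$ with split idempotents, containing $\T$ and a category $\C_V^\circ$, respectively, as full triangulated subcategories;
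\item triangulated functors $U:\C_k\to\C_V$ and $\Phi:\C_V^\circ\to\C_k$ with $U(\T)\subseteq\C_V^\circ$;
\item an endomorphism $t$ of the triangulated functor $\mathrm{id}_{\C_V}$.
\end{itemize}
For every $A\in\T$, the morphism $\Phi(t_{UA})$ must be a split monomorphism with cone isomorphic to $A$.

Let $p:\C_V^\circ\to\C_V^\circ[t^{-1}]$ be the localisation. The datum \emph{realises} a degeneration from $M$ to $N$ if some $Q\in\C_V^\circ$ satisfies
\[
p(Q)\simeq p(UM)\quad\text{and}\quad\Phi(\cone(t_Q))\simeq N .
\]
One writes $M\cdeg N$ if some datum does so.
\end{Def}

\subsection{The power series of a morphism}
Fix a datum. Put $E=\Phi U:\T\to\C_k$ and $\tau_A=\Phi(t_{UA})$. For each $A\in\T$ choose $\sigma_A:A\to EA$ such that $(\sigma_A\ \tau_A):A\oplus EA\to EA$ is invertible. Then
\[
(\sigma\ \ \tau\sigma\ \cdots\ \tau^{n-1}\sigma\ \ \tau^n):A^n\oplus EA\longrightarrow EA
\]
is invertible for all $n$. Hence a morphism $g:UA\to UB$ determines morphisms $g_j\in\T(A,B)$ such that $\Phi(g)\sigma_A-\sum_{j<n}\tau^j\sigma_Bg_j$ factors through $\tau_B^n$ for every $n$. We put
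\[
[g]=\sum_{j\geq0}g_jt^j\in\T(A,B)[[t]].
\]
For $n\geq 0$ choose distinguished triangles in $\C_V^\circ$
\[
UA\xrightarrow{t^n}UA\xrightarrow{\iota_n}Y_nA\xrightarrow{\pi_n}UA[1].
\]
Then $\Phi(\iota_n)$ is a cokernel of the split monomorphism $\tau^n$. For $g:UA\to Y_nB$ we may therefore write uniquely $\Phi(g)\sigma_A=\sum_{j<n}\Phi(\iota_n)\tau^j\sigma_Bg_j$. This defines $[g]=\sum_{j<n}g_jt^j$ modulo $t^n$. For a morphism $f$ of $\T$ we put $\rho(f)=[Uf]$.

\begin{Lemma}\label{series}
The maps $g\mapsto[g]$ are $\Z[t]$-linear, and $[\mathrm{id}]=\mathrm{id}$. Moreover:
\begin{enumerate}
\item $[gg']=[g][g']$ for $g':UA'\to UA$ and $g$ of either kind;
\item $[\iota_ng]\equiv[g]$ modulo $t^n$ for $g:UA\to UB$;
\item if $\tilde f:Y_nB\to Y_nB'$ satisfies $\tilde f\iota_n=\iota_nUf$, then $[\tilde fg]=\rho(f)[g]$ for all $g:UA\to Y_nB$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Every morphism $\Phi(g)$ commutes with $\Phi(t)$. Also $\Phi(t)^n$ vanishes on $\Phi(Y_nB)$, since $\Phi(\iota_n)$ is an epimorphism. With these two facts, each formula follows by substituting the defining expansions.
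\end{proof}

Let $Ff$ be the constant term of $\rho(f)$. Then $F:\T\to\T$ is an additive functor which is the identity on objects. It is the cokernel of $\tau:E\to E$. The axioms do not require $F$ to be the identity on morphisms, to be $k$-linear, or to be triangulated.

\section{Three lemmas on cones and brackets}\label{tools}

We keep a fixed datum. Recall that a ring is \emph{semilocal} if it is semisimple modulo its Jacobson radical. Endomorphism rings in a Krull--Schmidt category are semilocal.

\begin{Lemma}\label{semilocal}
If all endomorphism rings in $\T$ are semilocal, then $\cone(Ff)\simeq\cone(f)$ for every morphism $f$ of $\T$.
\end{Lemma}

\begin{proof}
Let $A\xrightarrow fB\to N\to A[1]$ be distinguished, and let $\Delta$ be the associated doubly infinite sequence. Put $N'=\cone(Ff)$, $W=A\oplus B\oplus N\oplus N'$ and $\Gamma=\End(W)$.

The complex $\C_k(W,E\Delta)$ is acyclic, and $\tau$ is an injective endomorphism of it with cokernel $\T(W,F\Delta)$. So this cokernel is acyclic too. Since $\tau$ is compatible with the suspension, the arrows $F(f[1])$ and $(Ff)[1]$ are isomorphic. Hence both $\T(W,N)$ and $\T(W,N')$ map onto the kernel of $\T(W,(Ff)[1])$, with kernel isomorphic to the finitely generated $\Gamma$-module $L=\operatorname{coker}\T(W,Ff)$. Both are finitely generated projective, so Schanuel's lemma gives
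\[
L\oplus\T(W,N)\simeq L\oplus\T(W,N').
\]
After reduction modulo the radical of $\Gamma$ we may cancel $L$. Finitely generated projective modules which are isomorphic modulo the radical are isomorphic. Thus $N\simeq N'$.
\end{proof}

By (TR3) we may fix morphisms $a:Y_nA\to Y_{n+1}A$ with $a\iota_n=\iota_{n+1}t$ and $\pi_{n+1}a=\pi_n$. A \emph{tower} over a morphism $f:A\to B$ of $\T$ is a sequence of morphisms $f_n:Y_nA\to Y_nB$, $n\geq 0$, such that
\[
f_n\iota_n=\iota_nUf\quad\text{and}\quad f_{n+1}a=af_n.
\]
Sums, differences and composites of towers are towers. It is essential that the exponent $2$ in the next lemma does not depend on $n$.

\begin{Lemma}\label{tower}
Every morphism of $\T$ has a tower over it. A tower over a zero morphism satisfies $t^2f_n=0$ for all $n$.
\end{Lemma}

\begin{proof}
Since $Y_0A=0$, we start with $f_0=0$. Suppose that $f_n$ is constructed. Choose $g$ with $g\iota_{n+1}=\iota_{n+1}Uf$. Then $(af_n-ga)\iota_n=0$, so $af_n-ga=e\pi_n$ for some $e$. We may take $f_{n+1}=g+e\pi_{n+1}$.

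Next we show by induction that $t^{n+1}$ vanishes on $Y_nB$. This is clear for $n=0$. Since $t^{n+1}\iota_{n+1}=0$, the endomorphism $t^{n+1}$ of $Y_{n+1}B$ has the form $e\pi_{n+1}$. By induction $e\pi_n=t^{n+1}a=0$. Hence $e=t^ne'$ for some $e'$, and on $Y_{n+1}B$ we get $t^{n+2}=e't^{n+1}\pi_{n+1}=0$.

Now let $(f_n)$ be a tower over $0$, and write $f_n=e_n\pi_n$. The equation $f_{n+1}a=af_n$ gives $(e_{n+1}-ae_n)\pi_n=0$. So $e_{n+1}-ae_n$ is divisible by $t^n$. Its target is killed by $t^{n+2}$, whence $t^2e_{n+1}=a\,t^2e_n$. As $e_0=0$, all $t^2e_n$ vanish.
\end{proof}

Let $D_3\xrightarrow{d_3}D_2\xrightarrow{d_2}D_1\xrightarrow{d_1}D_0$ be a complex in a triangulated category. Choose a distinguished triangle $D_3\xrightarrow{d_3}D_2\xrightarrow{j}L\xrightarrow{\delta}D_3[1]$. Then choose $\alpha:L\to D_1$ with $\alpha j=d_2$, and $\theta:D_3[1]\to D_0$ with $\theta\delta=d_1\alpha$. We call any such $\theta$ a \emph{Toda bracket} of the complex. The identity is a Toda bracket of any distinguished triangle. The following fact is classical \cite{Heller}.

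\begin{Lemma}\label{toda}
Let $\varphi:D\to D'$ be a chain map of such complexes, and let $\theta$, $\theta'$ be Toda brackets of $D$, $D'$. Then there are morphisms $\beta$, $\beta'$ with
\[
\varphi_0\theta-\theta'\circ\varphi_3[1]=d_1'\beta+\beta'\circ d_3[1].
\]
\end{Lemma}

\begin{proof}
Choose $\lambda:L\to L'$ with $\lambda j=j'\varphi_2$ and $\delta'\lambda=\varphi_3[1]\delta$. Then $(\varphi_1\alpha-\alpha'\lambda)j=0$, so $\varphi_1\alpha-\alpha'\lambda=\beta\delta$ for some $\beta$. It follows that $(\varphi_0\theta-\theta'\varphi_3[1]-d_1'\beta)\delta=0$, which provides $\beta'$.
\end{proof}

\section{The main theorem}\label{mainsection}

\subsection{From a triangle to a family}
The family used here is that of Riedtmann and Yoshino, as in \cite{SZ}. We observe that its special fibre can be computed in any datum, without a model.

\begin{Prop}\label{family}
Let $f=\binom vu:Z\to Z\oplus M$ be a morphism of $\T$ with $v$ nilpotent. Then every degeneration datum realises a degeneration from $M$ to $\cone(Ff)$, where $F$ is the functor attached to that datum.
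\end{Prop}

\begin{proof}
Let $Q$ be the cone of $\phi=\binom{Uv+t}{Uu}:UZ\to UZ\oplus UM$. Suppose $v^n=0$ and put $w=\sum_{j<n}(-Uv)^jt^{n-1-j}$. Then
\[
w(Uv+t)=(Uv+t)w=t^n .
\]
So the first component of $p(\phi)$ is invertible, and $p(Q)\simeq p(UM)$. The same equation shows that $\Phi(\phi)$ is a split monomorphism, because $\tau_Z^n$ is one. Hence the morphism $c:E(Z\oplus M)\to\Phi Q$ to its cone is a split epimorphism.

By \cite[Proposition 1.1.11]{BBD}, the commutative square $\Phi(\phi)\tau_Z=\tau_{Z\oplus M}\Phi(\phi)$ extends to a commutative diagram
\[
\begin{array}{ccccc}
EZ&\xrightarrow{\Phi(\phi)}&E(Z\oplus M)&\xrightarrow{\ c\ }&\Phi Q\\
\downarrow{\scriptstyle\tau}&&\downarrow{\scriptstyle\tau}&&\downarrow{\scriptstyle e}\\
EZ&\xrightarrow{\Phi(\phi)}&E(Z\oplus M)&\xrightarrow{\ c\ }&\Phi Q\\
\downarrow&&\downarrow&&\downarrow\\
Z&\xrightarrow{\ \ g\ \ }&Z\oplus M&\longrightarrow&L
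\end{array}
\]
whose rows and columns are parts of distinguished triangles. Since $c$ is an epimorphism, $e=\Phi(t_Q)$. The morphism $g$ is the one induced by $\Phi(\phi)$ on the cokernels of $\tau$. As $\Phi(\phi)-Ef$ factors through $\tau$, we have $g=Ff$. Therefore $\Phi(\cone(t_Q))\simeq L\simeq\cone(Ff)$.
\end{proof}

\subsection{Topological categories have a datum}
We call $\T$ \emph{topological} if it is equivalent to a full triangulated subcategory of the homotopy category $h\C$ of a stable $\infty$-category $\C$. This includes algebraic triangulated categories, and full triangulated subcategories of homotopy categories of stable model categories.

\begin{Prop}\label{topological}
If $\T$ is topological, then it has a degeneration datum with $F=\mathrm{id}_\T$.
\end{Prop}

\begin{proof}
Replace $\C$ by $\operatorname{Ind}(\C)$, formed in a larger universe if $\C$ is not small. Then $\C$ is stable and cocomplete \cite[Proposition 1.1.3.6]{HA}. Let $\mathbf B\N$ be the category with one object whose endomorphism monoid is $(\N,+)$. The $\infty$-category $\Fun(\mathbf B\N,\C)$ is again stable and cocomplete \cite[Proposition 1.1.3.1]{HA}. Put
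\[
\C_k=h\C,\qquad \C_V=\C_V^\circ=h\Fun(\mathbf B\N,\C).
\]
Both have countable coproducts, so their idempotents split \cite[Proposition 1.6.8]{Neeman}.

Let $\Phi$ be evaluation at the object of $\mathbf B\N$, and let $U$ be its left adjoint. Both are exact. Since $\N$ is commutative, its generator is a natural endomorphism of the identity of $\mathbf B\N$. This induces an endomorphism of the identity of $\Fun(\mathbf B\N,\C)$, hence an endomorphism $t$ of the triangulated functor $\mathrm{id}_{\C_V}$.

Let $\sigma:\mathrm{id}\to\Phi U$ be the unit. By the pointwise formula for the left Kan extension $U$, the morphisms $\tau^n\sigma_A$, $n\geq0$, exhibit $\Phi UA$ as a coproduct of copies of $A$. So $(\sigma_A\ \tau_A)$ is invertible, and we have a datum. Since $\sigma$ is natural, $\rho(f)=f$ for all $f$.
\end{proof}

\subsection{A datum forces matrices to lift}
Let $\Lambda$ be a ring with a central element $\eps$ such that $\eps^2=0$ and $K=\Lambda/\eps\Lambda$ is a field. A bar denotes reduction modulo $\eps$.

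A \emph{configuration} over $K$ or $\Lambda$ is a finite matrix whose rows are indexed by a subset of $\{1,\dots,7\}$. Let $X$, $X'$ be configurations with row sets $S$, $S'$. A \emph{morphism} $X\to X'$ is a pair of matrices $(P,R)$ with $PX=X'R$ and $P$ diagonal. Here an $S'\times S$ matrix is called \emph{diagonal} if its $(r',r)$ entry vanishes whenever $r'\neq r$.

\begin{Prop}\label{lifting}
Fix a degeneration datum for $\T$, and let
\[
B\xrightarrow{z}B\xrightarrow{i}C\xrightarrow{q}B[1]
\]
be a distinguished triangle in $\T$. Assume the following.
\begin{enumerate}
\item[(H1)] There are ring homomorphisms $\Lambda\to\End(B)$ and $\Lambda\to\End(C)$, and morphisms $h:C\to B$ and $h':B\to B$, such that $z,i,q,h,h'$ commute with the action of $\Lambda$, and
\[
\eps_B=zh'=h'z,\qquad \eps_C=ih.
\]
\item[(H2)] There is a $\Z[t]$-linear map $\ell:\T(C,B)[[t]]\to K[t]/(t^{98})$ such that
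\begin{gather*}
\ell(\rho(\lambda_B)\,g\,\rho(\lambda'_C))=\bar\lambda\,\ell(g)\,\bar\lambda',\qquad \ell(\rho(h))=1,\\
\ell(\rho(z)g)=0,\qquad\ell(g'\rho(q))=0
\end{gather*}
for all $\lambda,\lambda'\in\Lambda$, $g\in\T(C,B)[[t]]$ and $g'\in\T(B[1],B)[[t]]$.
\end{enumerate}
Then one can choose for each configuration $\bar X$ over $K$ a lift $\hat X$ over $\Lambda$, in such a way that every morphism $\bar X\to\bar X'$ lifts to a morphism $\hat X\to\hat X'$.
\end{Prop}

\begin{proof}
We omit $U$ in front of morphisms. We write $A^-=A[-1]$, identify $U(A[1])$ with $(UA)[1]$, and denote the desuspensions of $i,q,h$ by the same letters. For $S\subseteq\{1,\dots,7\}$ put
\[
Y_SA=\bigoplus_{r\in S}Y_{14r}A,\qquad
\gamma=\bigoplus_{r\in S}t^{7r}\iota_{14r}:(UA)^S\longrightarrow Y_SA .
\]
Let $\gamma^+:(UA)^S\to(Y_SA^-)[1]$ be the suspension of the morphism $\gamma$ for $A^-$.

For a diagonal matrix $f$ of morphisms $A\to A'$, choose towers over its diagonal entries. They give a diagonal morphism $\tilde f:Y_SA\to Y_{S'}A'$ with $\tilde f\gamma=\gamma f$. By Lemma~\ref{tower}, an equation between composites of diagonal matrices in $\T$ holds also between the corresponding morphisms $\tilde f$ after multiplication by $t^2$.

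\smallskip
\emph{Step 1: the complex of a configuration.}
For each configuration $\bar X$, of size $S\times m$, choose an arbitrary lift $X$. Define
\begin{align*}
D_3&=Y_SB^-\oplus(UC^-)^m,& D_2&=Y_SC^-\oplus(UB)^m,\\
D_1&=Y_SB\oplus(UB)^m,& D_0&=Y_SB,
\end{align*}
\[
d_3=t^2\begin{pmatrix}\tilde\imath&\gamma X\\0&q\end{pmatrix},\quad
d_2=t^2\begin{pmatrix}\tilde q&-\gamma X\\0&z\end{pmatrix},\quad
d_1=t^2\begin{pmatrix}\tilde z&\gamma X\end{pmatrix}.
\]
This is a complex, because $zq=0$, $qi=0$, and $X$ commutes with $z$ and $q$. Choose a Toda bracket
\[
\theta=(\theta_1\ \theta_2):(Y_SB^-)[1]\oplus(UC)^m\longrightarrow Y_SB .
\]
The direct sum of $|S|$ copies of $UB^-\xrightarrow iUC^-\xrightarrow qUB\xrightarrow zUB$ is a distinguished triangle. It has a chain map to $D$, given in degree $n$ by $t^{6-2n}\gamma$ followed by the inclusion of the first summand. Lemma~\ref{toda} therefore yields morphisms $\alpha_1,\alpha_2,\alpha_3$ with
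\begin{equation}\label{normal}
\theta_1\gamma^+=t^6\gamma+\tilde z\alpha_1+\gamma X\alpha_2+\alpha_3i .
\end{equation}

\smallskip
\emph{Step 2: the chain map of a morphism.}
Let $(\bar P,\bar R):\bar X\to\bar X'$ be a morphism. Choose lifts $P$ and $R$ with $P$ diagonal, and write $PX-X'R=\eps s$. Put
\[
\varphi_3=\begin{pmatrix}\tilde P&\gamma hs\\0&R\end{pmatrix},\quad
\varphi_2=\begin{pmatrix}\tilde P&0\\0&R\end{pmatrix},\quad
\varphi_1=\begin{pmatrix}\tilde P&\gamma h's\\0&R\end{pmatrix},\quad
\varphi_0=\tilde P .
\]
We claim that $\varphi_{n-1}d_n=d_n'\varphi_n$. The upper left entries agree by Lemma~\ref{tower}, and the lower right entries agree by (H1). For $n=3,2,1$, the upper right entries agree because $PX-X'R$ equals $ihs$, $h'zs$ and $zh's$, respectively.

Apply Lemma~\ref{toda} to $\varphi$ and restrict to the summand $(UC)^m$ of $D_3[1]$. We obtain morphisms $\beta_1,\dots,\beta_4$ with
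\begin{equation}\label{natural}
\tilde P\theta_2-\theta_1'\gamma^+hs-\theta_2'R
=\tilde z\beta_1+\gamma X'\beta_2+\beta_3\gamma^+X+\beta_4q .
\end{equation}

\smallskip
\emph{Step 3: extracting a coefficient.}
Let $g$ be a morphism from a finite sum of copies of $UC$ to some $Y_SB$, with entries $g_{rj}:UC\to Y_{14r}B$. As $14r\leq98$, the element $\ell[g_{rj}]$ is well defined modulo $t^{14r}$. Let $\langle g\rangle$ be the matrix over $K$ whose $(r,j)$ entry is the coefficient of $t^{7r+6}$ in $\ell[g_{rj}]$. This makes sense since $7r+6<14r$.

By Lemma~\ref{series} and (H2), the map $\langle\,\cdot\,\rangle$ is additive and satisfies
\begin{gather*}
\langle\tilde Pg\rangle=\bar P\langle g\rangle,\qquad
\langle gG\rangle=\langle g\rangle\bar G\quad\text{for every matrix $G$ over $\Lambda$},\\
\langle\tilde zg\rangle=0,\qquad\langle g'q\rangle=0,\qquad
\langle t^6\gamma hs\rangle=\bar s .
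\end{gather*}
Likewise $\langle\gamma X'\beta\rangle=\bar X'c_\beta$, where the entries of $c_\beta$ are the coefficients of $t^6$ in the entries of $\ell[\beta]$.

We claim that $w=\langle\beta_3\gamma^+\rangle$ is diagonal. Let $g:UC\to Y_{14r'}B$ be the $(r',r)$ entry of $\beta_3\gamma^+$. It factors through $t^{7r}\iota_{14r}[1]$, so it is divisible by $t^{7r}$ and killed by $t^{7r}$. If $r>r'$, then $7r>7r'+6$, and the coefficient of $t^{7r'+6}$ vanishes by divisibility. If $r<r'$, then $7r+7r'+6<14r'$, and the coefficient vanishes because $t^{7r}\ell[g]=0$ modulo $t^{14r'}$.

\smallskip
\emph{Step 4: the lifts.}
Put $\omega=\langle\theta_2\rangle$ and $\hat X=X-\eps\omega$. This depends only on the choices made for $\bar X$ in Step 1. Substitute \eqref{normal} for $X'$ into \eqref{natural} and apply $\langle\,\cdot\,\rangle$. The term $\alpha_3'ihs=\alpha_3'\eps s$ contributes $0$, and we find
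\[
\bar P\omega-\bar s-\omega'\bar R=w\bar X+\bar X'c
\]
for some matrix $c$ over $K$. Consequently
\[
(P+\eps w)\hat X-\hat X'(R-\eps c)
=\eps\,(\bar s+w\bar X-\bar P\omega+\omega'\bar R+\bar X'c)=0 .
\]
So $(P+\eps w,R-\eps c)$ is the required lift.
\end{proof}

\subsection{Free $\Z/4$-modules have no datum}
Let $\mathcal F(\Z/4)$ be the category of finitely generated free $\Z/4$-modules. By \cite[Theorem 1]{MSS} it has a unique triangulation with identity suspension in which $\Z/4\xrightarrow2\Z/4\xrightarrow2\Z/4\xrightarrow2\Z/4$ is distinguished.

\begin{Prop}\label{fano}
The category $\mathcal F(\Z/4)$ has no degeneration datum.
\end{Prop}

\begin{proof}
Suppose that it has one. Take $\Lambda=B=C=\Z/4$, $\eps=z=i=q=2$ and $h=h'=1$. Then (H1) holds. Since $\rho$ is additive and preserves the identity, reduction modulo $(2,t^{98})$ satisfies (H2). So Proposition~\ref{lifting} applies.

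Identify $\{1,\dots,7\}$ with the set of nonzero vectors of $\F_2^3$. Let $\bar X'$ be a $7\times4$ matrix whose columns are a basis of the kernel of the resulting map $\F_2^7\to\F_2^3$. The cokernel of $\hat X'$ is free of rank $3$. The images of the seven standard basis vectors lift the nonzero vectors of $\F_2^3$. Labelling them by supports, we call them $e_1,e_2,e_3,e_{12},e_{13},e_{23},e_{123}$.

Let $S$ be a line of the Fano plane, that is, a set of three nonzero vectors with sum $0$. Let $\bar X$ be the column of ones indexed by $S$. The inclusion $\F_2^S\to\F_2^7$ is part of a morphism $\bar X\to\bar X'$. Lifting it gives a relation $\sum_{r\in S}\pm e_r=0$.

Now $e_1,e_2,e_3$ is a basis, and after changing signs $e_{123}=e_1+e_2+e_3$. From $e_{12}=\pm e_1\pm e_2$ and $e_{12}=\pm e_3\pm e_{123}$ we get $e_{12}=\pm(e_1+e_2)$. The same argument applies to $e_{13}$ and $e_{23}$. The line $\{12,13,23\}$ then gives units $a,b,c$ of $\Z/4$ with
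\[
a(e_1+e_2)+b(e_1+e_3)+c(e_2+e_3)=0 .
\]
Thus $a=-b=c=-a$, which is impossible for a unit of $\Z/4$.
\end{proof}

\subsection{A counterexample over every field}
Let $k$ be a field and $K=k(x,y)$. Let $\Lambda=K\oplus K\eps$ be the $k$-algebra with product
\[
(a+a'\eps)(b+b'\eps)=ab+\Bigl(ab'+a'b+\frac{\partial a}{\partial x}\frac{\partial b}{\partial y}\Bigr)\eps .
\]
It is associative by the Leibniz rule. Any two lifts of $x$ and $y$ have commutator $\eps\neq0$. Products of derivations of a function field also underlie the examples of Rizzardo and Van den Bergh \cite{RVdB}. Our construction is different: we alter the endomorphism ring of one indecomposable object, and of its shifts, in a homotopy category.

Put $B=K[z]/(z^2)$, and let $\cS$ be the homotopy category of bounded complexes of finitely generated free $B$-modules. It is Hom-finite over $K$ and Krull--Schmidt. Let $B\xrightarrow zB\xrightarrow iC\xrightarrow qB[1]$ be the mapping cone triangle, and let $h:C\to B$ be multiplication by $z$ in degree $0$. Put $\zeta=ih$. A direct computation gives
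\[
\cS(C,B)=Kh,\qquad \End_\cS(C)=K\oplus K\zeta,\qquad \zeta^2=0,\qquad \cS(B[1],B)=0 .
\]
Since $B$ is a symmetric algebra, $\cS(X,Y)$ is naturally $K$-dual to $\cS(Y,X)$. The residue map $\End_\cS(C)\to K$ corresponds to a nonzero endomorphism killed by $\zeta$, hence to a multiple of $\zeta$. By naturality, the composite of $\zeta$ with a radical morphism, on either side, is zero.

Put $\mu_nX=\cS(C[n],X)/\rad$, and let $\mu X=\bigoplus_n\mu_nX$, a finite dimensional graded $K$-space. Composition identifies $\cS(X,C[n])/\rad$ with the dual of $\mu_nX$. Hence $g\otimes f\mapsto g\circ\zeta[n]\circ f$ defines a map
\[
\Hom_{\mathrm{gr}}(\mu X,\mu Y)\longrightarrow\cS(X,Y),\qquad\alpha\longmapsto\zeta(\alpha).
\]
It is natural in $X$ and $Y$, commutes with the shift, and satisfies $\mu(\zeta(\alpha))=0$.

Define a $k$-category $\cP$ as follows. An object is a pair $(X,L)$, where $X\in\cS$ and $L$ is a finitely generated graded free right $\Lambda$-module with an identification $L/\eps L=\mu X$. A morphism $(X,L)\to(X',L')$ is a pair $(f,f^\sharp)$, where $f\in\cS(X,X')$ and $f^\sharp:L\to L'$ is a graded lift of $\mu f$. The pairs $(\zeta(\alpha),-\eps\alpha)$ form an ideal of square zero, stable under the shift. Let $\T_\Lambda$ be the quotient of $\cP$ by this ideal. By construction:
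\begin{itemize}
\item[$(*)$] A morphism of $\T_\Lambda$ determines $\mu f$. For each lift of $\mu f$, it has exactly one representative with this lift as second component.
\end{itemize}
The functors $\cS\leftarrow\cP\to\T_\Lambda$ are full and surjective on objects, with kernels of square zero. So $\T_\Lambda$ is Krull--Schmidt, and in particular its idempotents split.

A diagram of free $\Lambda$-modules is \emph{standard} if it is isomorphic to $V\otimes_k\Lambda$ for a diagram $V$ of $k$-spaces of finite total dimension. We regard a diagram of graded modules as the diagram of their homogeneous components. Call a triangle in $\T_\Lambda$ distinguished if it has a representative in $\cP$ whose first component is distinguished in $\cS$ and whose second component is standard.

\begin{Lemma}\label{triangulated}
With these triangles $\T_\Lambda$ is a triangulated $k$-category.
\end{Lemma}

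\begin{proof}
We begin with two observations.

(a) \emph{The image under $\mu$ of a morphism, a composable pair, a distinguished triangle or an octahedron of $\cS$ has a standard lift.} It suffices to show that this image is defined over $k$. In the first three cases it is a representation of a linearly oriented quiver of type $A$, hence a sum of interval representations.

For an octahedron on $X_1\to X_2\to X_3$, let $X_{ij}$ be the cone of $X_i\to X_j$. The octahedron is generated by the two commutative squares
\[
X_2\to\{X_3,X_{12}\}\to X_{13},\qquad X_{13}\to\{X_1[1],X_{23}\}\to X_2[1]
\]
and their shifts. The composites $X_3\to X_{13}\to X_1[1]$, $X_{12}\to X_{13}\to X_{23}$, $X_1\to X_2\to X_{12}$ and $X_{23}\to X_2[1]\to X_3[1]$ vanish. So $\mu$ gives a finite dimensional representation of the mesh category of $\Z A_3$. If the diagonal of a square acts nontrivially, then the four dimensional projective-injective representation supported on that square splits off. Once all diagonals act as zero, we have a representation of a string algebra whose strings have length at most $2$. There are no bands, so it is a sum of string modules \cite[Section 3]{BR}. All these summands are defined over $k$.

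(b) \emph{We have $\Hom(V\otimes_k\Lambda,V'\otimes_k\Lambda)=\Hom(V,V')\otimes_k\Lambda$, and similarly over $K$.} Indeed, morphisms are the solutions of linear equations with coefficients in $k$. So morphisms between the reductions of standard diagrams lift. In particular, two standard lifts of a diagram are isomorphic by a lift of the identity. Hence, in (a), a prescribed standard lift of a subdiagram extends to a standard lift of the whole diagram.

We turn to the axioms. Isomorphisms of $\T_\Lambda$ lift to $\cP$, so the distinguished triangles are closed under isomorphism. They are closed under rotation in both directions and include the triangles on identities. By $(*)$ and (a), every morphism has a representative $(f,f^\sharp)$ with $f^\sharp$ standard. Complete $f$ to a triangle in $\cS$ and extend $f^\sharp$ by (b). This proves (TR1) and (TR2).

For (TR3), represent two distinguished triangles with second components $V\otimes\Lambda$ and $V'\otimes\Lambda$. Let $(a,b)$ be a commutative square in $\T_\Lambda$ between their first arrows. Put $H=\Hom(V,V')$, and let $H'$ be the image of $H$ under forgetting the components at the third vertex.

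Suppose that $(a^\sharp,b^\sharp)$ lifts $(\mu a,\mu b)$ and commutes with the first arrows. By $(*)$ the corresponding representatives form a commutative square in $\cP$. Its first component extends to a morphism $\psi$ of triangles in $\cS$, and $\mu\psi\in H\otimes K$ lies above $(\mu a,\mu b)$. Such a lift exists by (b), so $(\mu a,\mu b)\in H'\otimes K$. We may therefore start again with a lift $(a^\sharp,b^\sharp)\in H'\otimes\Lambda$, obtaining a new $\psi$. Since $H\to H'$ splits over $k$, the element $\mu\psi$ has a lift $\psi^\sharp\in H\otimes\Lambda$ above $(a^\sharp,b^\sharp)$. Then $(\psi,\psi^\sharp)$ is the required morphism of triangles.

Given (TR1)--(TR3), it suffices for (TR4) to find one octahedron on each composable pair. By $(*)$ and (a), represent the pair so that its second component is standard. Complete the first component to an octahedron in $\cS$, and extend the standard lift to it by (b). The lift is defined over $k$, so it satisfies the commutativity relations of the octahedron, and its four triangles are standard. We obtain an octahedron in $\T_\Lambda$.
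\end{proof}

\begin{Prop}\label{field}
The category $\T_\Lambda$ has no degeneration datum.
\end{Prop}

\begin{proof}
Write $\T=\T_\Lambda$, and write $B$ and $C$ for the objects $(B,0)$ and $(C,\Lambda)$. The triangle $(z,i,q)$ is distinguished in $\T$. Let $\lambda\in\Lambda$ act by $\bar\lambda$ on $B$ and by $(\bar\lambda,\lambda)$ on $C$. Then $\End_\T(C)=\Lambda$, and
\[
\eps_B=0,\qquad \eps_C=(0,\eps)=(\zeta,0)=ih .
\]
So (H1) holds with $h'=0$.

Suppose that there is a datum. We verify (H2). We have $\T(C,B)[[t]]=K[[t]]h$. The rings $\End(B)[[t]]$ and $\End(C)[[t]]$ act on it through their common quotient $K[[t]]$. Write $\rho(h)=uh$ with $u\in K[[t]]$.

We claim that $u$ is a unit. Otherwise $Fh=0$, and Lemma~\ref{semilocal} gives $\cone(h)\simeq B\oplus C[1]$. But in the exact sequence of finite length $\Lambda$-modules
\[
\T(C,B)\longrightarrow\T(C,\cone(h))\longrightarrow\T(C,C[1])
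\]
the first map kills $h\neq0$. Comparing lengths gives a contradiction.

From $\lambda_Bh=h\lambda_C$ it follows that $\rho(\lambda_B)$ and $\rho(\lambda_C)$ have the same image in $K[[t]]$. This image depends only on $\bar\lambda$, and defines a ring homomorphism $\chi:K\to K[[t]]$. Put $O=K[t]/(t^{98})$, and extend $\chi$ to a ring endomorphism of $O$ fixing $t$. It does not kill $t^{97}$, so it is injective. Thus $a\mapsto\chi(a)u$ is an injective $O$-linear map from $O$ to the module $O$ with action twisted by $\chi$. Since $O$ is self-injective, this map has a retraction. Composing the retraction with $K[[t]]h\to O$ gives a map $\ell$ satisfying the first two conditions of (H2). The other two hold because $\rho(z)$ has square zero, hence acts as zero on $K[[t]]h$, and because $\T(B[1],B)=0$.

Apply Proposition~\ref{lifting} to the configuration
\[
\bar X=\begin{pmatrix}1&0\\0&1\\1&1\\1&x\end{pmatrix}
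\]
and to its endomorphism given by the scalar $y$. We may multiply $\hat X$ on the right by a matrix, and on the left by a diagonal matrix, provided both reduce to the identity. First make the top two rows the identity matrix, and then rescale columns and rows. This brings $\hat X$ to the displayed form, with $x$ replaced by a lift $\hat x$.

Let $(P,R)$ be a lift of the endomorphism, with $P=\operatorname{diag}(y_1,y_2,y_3,y_4)$. The first two rows of $P\hat X=\hat XR$ give $R=\operatorname{diag}(y_1,y_2)$. The third gives $y_1=y_3=y_2$. The fourth gives $y_4=y_1$ and $y_1\hat x=\hat xy_1$. But no lifts of $x$ and $y$ commute in $\Lambda$.
\end{proof}

\subsection{Statement of the result}

\begin{Theorem}\label{main}
Let $k$ be a commutative ring and let $\T$ be a triangulated $k$-category with split idempotents.
\begin{enumerate}
\item If $\T$ is topological, then $M\cdeg N$ if and only if $M\nil N$. A single datum realises all these degenerations.
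\item Suppose that the endomorphism rings in $\T$ are semilocal, for instance that $\T$ is Krull--Schmidt. Then $\cdeg$ and $\nil$ coincide if and only if $\T$ has a degeneration datum. In that case every datum realises all degenerations.
\item The category $\mathcal F(\Z/4)$ has no degeneration datum. For every $k\neq0$ there is a Krull--Schmidt triangulated $k$-category with no degeneration datum. In these categories $\nil$ does not imply $\cdeg$.
\end{enumerate}
\end{Theorem}

\begin{proof}
In all cases $M\cdeg N$ implies $M\nil N$, by \cite[Theorem 1]{SZ}. The converse in (1) follows from Propositions~\ref{family} and~\ref{topological}. In (2), if a datum exists, the converse follows from Proposition~\ref{family} and Lemma~\ref{semilocal}, applied to that datum. If there is no datum, then $\cdeg$ is empty, whereas $M\nil M\oplus Z\oplus Z[1]$ for all $M$ and $Z$. Finally, (3) follows from Proposition~\ref{fano}, and from Proposition~\ref{field} applied to a residue field of $k$.
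\end{proof}

\section{A consequence and closing remarks}\label{remarks}

The following symmetry was proved in \cite[Theorem 1]{SZsym} when all endomorphism rings are artinian, and for the compact objects of a compactly generated algebraic category.

\begin{Cor}
Let $\T$ be topological with split idempotents. Then $M\nil N$ if and only if $\T$ contains a distinguished triangle
\[
N\longrightarrow Z'\oplus M\xrightarrow{(v'\ u')}Z'\longrightarrow N[1]
\]
with $v'$ nilpotent.
\end{Cor}

\begin{proof}
Suppose $M\nil N$. We use the datum of Proposition~\ref{topological} and the notation of the proof of Proposition~\ref{family}. The morphism $(-Uu\circ w\ \ t^n):UZ\oplus UM\to UM$ kills $\phi$. So it induces a morphism $Q\to UM$, and $p$ makes this morphism invertible. Its cone $W$ satisfies $p(W)=0$, which means that $t_W$ is nilpotent. Put $Z'=\Phi W$ and $v'=\Phi(t_W)$.

Taking the cofibre of $\Phi(t)$ is an exact functor $\Fun(\mathbf B\N,\C)\to\C$. It yields a distinguished triangle $N\to M\to\cone(v')\to N[1]$. Since $EM\to M$ is a split epimorphism, the middle morphism lifts to some $u':M\to Z'$. The octahedral axiom identifies the cone of $(v'\ u')$ with $N[1]$.

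To see that $Z'$ lies in $\T$ we argue as in \cite{SZ}. Up to isomorphism $\T$ contains $\cone(v')$, hence the cone of every power of $v'$. A large power has cone $Z'\oplus Z'[1]$, and idempotents split in $\T$.

The converse follows by applying this argument to $\T^{op}$, which is again topological.
\end{proof}

\begin{Rem}
The counterexamples survive a considerable weakening of the axioms. The proofs of Propositions~\ref{fano} and~\ref{field} use neither the octahedral axiom nor the splitting of idempotents in $\C_k$ and $\C_V$. They use $U$ only on $\T$, and they assume no $k$-linearity of the datum.
\end{Rem}

\begin{Rem}
Three questions remain open here. We do not know whether the semilocal hypothesis can be removed from Theorem~\ref{main}(2), nor whether a category which is not topological can have a datum. We also do not know whether there is a Hom-finite counterexample over an algebraically closed field. The category studied in \cite{DM,HL} is a natural test case for the last two questions.
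\end{Rem}

\end{document}
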